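\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lip}[1]{\|#1\|_L}
\newcommand{\pt}{\mathbin{\widehat\otimes_\pi}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Stable uniqueness of Lipschitz-free preduals]{Lipschitz-free preduals are stable under almost isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
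We prove that every $(1+\eta)$-norming isomorphic predual of $\Lip_0(M)$ is within gap $C\eta$ of the Lipschitz-free space $\F(M)$. Here $M$ is any metric space, the scalars are real or complex, and $C$ is universal. The linear dependence on $\eta$ is optimal, and the real case with $\eta=0$ is the recent theorem of Aliaga, C\'uth and Vico.
We then turn to vector-valued functions. For complete $M$, we show that $\F(M)\pt E$ is a strongly unique predual for every strongly unique predual $E$ if and only if the cut points between any two points of $M$ form a set of length zero.
Necessity rests on an example of a strongly unique predual $E$ for which $L_1([0,1],E)$ is not one.
\end{abstract}

\subjclass[2020]{Primary 46B10; Secondary 46E15, 46E40}
\keywords{Strongly unique predual, Lipschitz-free space, almost isometry, cut point, Bochner space.}
\maketitle

\section*{AI disclosure statement}

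The results and the text of this paper were produced by an AI system. They have not been refereed.

\section{Introduction}

Let $X$ be a Banach space and $\eta\ge0$. We call a closed subspace $Y\subset X^*$ an \emph{$\eta$-predual} of $X$ if the evaluation map $X\to Y^*$ is bijective and
\[
 \norm f\le(1+\eta)\sup_{\zeta\in B_Y}|\zeta(f)|\qquad(f\in X).
\]
For instance, if $T:X\to W^*$ is an isomorphism with $\norm T\le1$ and $\norm{T^{-1}}\le1+\eta$, then $T^*(W)$ is an $\eta$-predual. The $0$-preduals are the \emph{concrete preduals} of \cite{ACV}. A Banach space $E$ is a \emph{strongly unique predual} if it is the only concrete predual of $E^*$. We refer to \cite{Godefroy} for the general theory.

Weaver asked whether the Lipschitz-free space $\F(M)$ is always the unique predual of $\Lip_0(M)$. His argument for bounded and geodesic $M$ \cite{Weaver18} relied on a lemma that Aliaga and Vico showed to be false \cite{AV}. They also proved strong uniqueness for finite-dimensional convex sets. Aliaga, C\'uth and Vico then proved it for all metric spaces and real scalars \cite[Theorem~1.1]{ACV}.

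Our main result is a quantitative form of that theorem, uniform in $M$. The \emph{gap} between two subspaces of a Banach space is
\[
 \Theta(Y,F)=\max\Big\{\sup_{\zeta\in B_Y}\dist(\zeta,F),\ \sup_{\mu\in B_F}\dist(\mu,Y)\Big\}.
\]

\begin{theorem}\label{thm:stable}
There is a universal constant $C$ such that, for every metric space $M$ and for real or complex scalars, every $\eta$-predual $Y$ of $\Lip_0(M)$ satisfies
\[
 \Theta(Y,\F(M))\le C\eta .
\]
Moreover, let $T:\Lip_0(M)\to W^*$ be an isomorphism with $\norm T\le1$ and $\norm{T^{-1}}\le1+\eta$. If a net $(f_i)$ in the unit ball tends to $0$ pointwise, then all weak$^*$ cluster points of $(Tf_i)$ have norm at most $C\eta$.
\end{theorem}

Taking $\eta=0$ recovers the theorem of \cite{ACV} and extends it to complex scalars. The order $\eta$ is optimal for every infinite $M$ (Remark~\ref{rem:optimal}). If $\F(M)$ is complemented in its bidual and $\eta$ is small, then $W$ is isomorphic to $\F(M)$ and $T$ is close to an adjoint operator (Corollary~\ref{cor:iso}). For general $M$, however, $T$ need not be close to the adjoint of an isomorphism (Remark~\ref{rem:nolinear}). Stability theorems of a similar flavor are known for Bochner spaces \cite{Cambern} and for von Neumann algebras \cite{RR}.

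We next consider the space $\Lip_0(M,E^*)$, whose natural predual is $\F(M)\pt E$. Let $p\ne q$ be points of a complete metric space $M$. We say that $z\in M\setminus\{p,q\}$ \emph{separates} $p$ and $q$ if there is a partition $M=A\cup B$ with $p\in A$, $q\in B$ and
\begin{equation}\label{eq:separate}
 d(a,b)=d(a,z)+d(z,b)\qquad(a\in A,\ b\in B).
\end{equation}
Let $S(p,q)$ consist of $p$, $q$ and the points that separate them. For length spaces this is the cut-set of \cite[Section~4]{ACV}. We write $\mathcal H^1$ for one-dimensional Hausdorff measure.

\begin{theorem}\label{thm:vector}
Let $M$ be a complete metric space with at least two points, and let $E$ be a nonzero real or complex Banach space.
\begin{enumerate}
\item[(a)] Suppose that $\mathcal H^1(S(p,q))=0$ for all $p\ne q$. Then $\F(M)\pt E$ is a strongly unique predual if and only if $E$ is.
\item[(b)] Otherwise, $\F(M)\pt E$ is a strongly unique predual if and only if $L_1([0,1],E)$ is.
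\item[(c)] If no point separates any pair of points, then for every Banach space $Z$ the map $E'\mapsto\F(M)\pt E'$ is a bijection from the concrete preduals of $Z$ onto those of $\Lip_0(M,Z)$. In particular, $\Lip_0(M,Z)$ is isometrically a dual space only if $Z$ is.
\end{enumerate}
\end{theorem}

Part (c) applies, for example, to Banach spaces $M$ of real dimension at least two. One would expect the conclusion of (a) to hold for all $M$. It does not: Theorem~\ref{thm:example} gives a strongly unique predual $E$ for which $L_1([0,1],E)$ is not strongly unique. Thus the hypothesis of (a) describes exactly those $M$ for which $E\mapsto\F(M)\pt E$ preserves strong uniqueness. No hypothesis on $M$ is needed if $E$ has the Radon--Nikod\'ym property, is the predual of a von Neumann algebra, or is a Lipschitz-free space (Corollary~\ref{cor:classes}). Earlier uniqueness results for spaces of operators and of vector-valued functions can be found in \cite{GS,CG}.

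Our proofs do not use the theorem of \cite{ACV}, but they borrow several ideas. Weaver \cite{Weaver18} showed how to control unknown weak$^*$ limits by intersecting balls, and Lemma~\ref{lem:compare} is a form of his argument. Cut-sets and the associated $M$-projection come from \cite[Lemmas~4.1 and~4.2]{ACV}. Paths, metric differentiation and the enlargement to a length space are replaced here by finite chains that nearly minimize a discounted length.

Section~\ref{sec:prelim} fixes notation and proves two basic estimates. Section~\ref{sec:small} identifies three kinds of families of functions whose limits are small. Theorem~\ref{thm:stable} is proved in Section~\ref{sec:stable}, by splitting an arbitrary family into such pieces. Section~\ref{sec:vector} proves Theorem~\ref{thm:vector} and depends only on Section~\ref{sec:prelim}, apart from its last corollary. The counterexample is in the appendix.

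\section{Preliminaries}\label{sec:prelim}

\subsection{Preduals}

The scalar field is $\KK=\RR$ or $\mathbb C$. We use three standard facts; compare \cite[Section~2]{ACV}.

\begin{fact}\label{fact}
Let $Y$ be a concrete predual of $X$.
\begin{enumerate}
\item[(i)] No other concrete predual of $X$ contains $Y$ or is contained in $Y$.
\item[(ii)] Suppose that $Q:X\to W$ is linear, $Q(B_X)=B_W$, and $B_{\ker Q}$ is $\sigma(X,Y)$-closed. Then $\{\lambda\in W^*:\lambda\circ Q\in Y\}$ is a concrete predual of $W$.
\item[(iii)] If the norm of $X$ is Fr\'echet differentiable at some point, with derivative $\re\zeta$ for some $\zeta\in X^*$, then $\zeta\in Y$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) follows from the Hahn--Banach theorem. In (ii), $\ker Q$ is weak$^*$ closed by the Krein--\v Smulyan theorem, so $W=X/\ker Q$ is the dual of $Y\cap(\ker Q)^\perp$. In (iii), \v Smulyan's lemma shows that a sequence in $B_Y$ norming the given point converges in norm to $\zeta$.
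\end{proof}

\subsection{Lipschitz and Lipschitz-free spaces}

Passing to the completion does not change Lipschitz spaces, so $M$ is always complete. We write $B(x,r)$ for closed balls and $[A]_r=\{x:d(x,A)\le r\}$.

For a Banach space $Z$, we regard $\Lip_0(M,Z)$ as the space of Lipschitz maps $M\to Z$ modulo constants, normed by the Lipschitz constant $\lip\cdot$. We put $\Lip_0(M)=\Lip_0(M,\KK)$ and
\[
 \Delta f(x,y)=f(y)-f(x).
\]
The functionals $f\mapsto\Delta f(x,y)$ span a dense subspace of $\F(M)$; see \cite{Weaver}. More generally, let $E$ be a concrete predual of $Z$. Then the functionals $f\mapsto e(\Delta f(x,y))$, $e\in E$, span a dense subspace of a concrete predual of $\Lip_0(M,Z)$, namely $\F(M)\pt E$. For $M=[0,1]$ this is $L_1([0,1],E)$.

If $f$ is real-valued and $\psi\ge0$, we write $T_\psi f=\max\{-\psi,\min\{f,\psi\}\}$. This truncation is $1$-Lipschitz when $f$ and $\psi$ are.

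A \emph{chain} from $p$ to $q$ is a finite sequence $p=x_0,\dots,x_n=q$ in which consecutive points are distinct. The pairs $(x_{k-1},x_k)$ are its \emph{steps}. Given a symmetric function $c\ge0$ on $M\times M$, the \emph{$c$-cost} of a chain is the sum of $c$ over its steps, and its \emph{length} is its $d$-cost. The infimum of the $c$-costs of chains from $p$ to $q$ is a pseudometric $\widehat c(p,q)\le c(p,q)$.

\subsection{Limits with respect to a predual}

Fix an $\eta$-predual $Y$ of $X=\Lip_0(M,Z)$ and an ultrafilter $\mathcal U$ on a set $I$. A \emph{family} $f=(f_i)_{i\in I}$ consists of maps $M\to Z$ with uniformly bounded Lipschitz constants. A condition on $f$, such as ``$\lip f\le1$'' or ``$f$ vanishes on $A$'', means that it holds for $f_i$ for all $i$ in some member of $\mathcal U$. The family is \emph{null} if $\lim_{\mathcal U}f_i(x)=0$ for every $x\in M$.

Let $Lf\in X$ be the $\sigma(X,Y)$-limit of $(f_i)$ along $\mathcal U$. Then $L$ is linear, it fixes constant families, and $\lip f\le a$ implies $\lip{Lf}\le(1+\eta)a$.

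\begin{lemma}\label{lem:compare}
Let $h:M\to\RR$ and $a\ge0$. If a family $f$ satisfies $|\Delta h|+\norm{\Delta f}\le ad$ on $M\times M$, then
$|\Delta h|+\norm{\Delta Lf}\le(1+\eta)ad$.
\end{lemma}

\begin{proof}
For every unit vector $z\in Z$ we have $\lip{hz+f}\le a$, hence $\lip{hz+Lf}\le(1+\eta)a$. Given $x,y$, choose $z$ so that $\Delta h(x,y)z$ and $\Delta Lf(x,y)$ lie on a common ray from $0$.
\end{proof}

For $u\ne v$ and $\lambda>1$, consider the ellipse
\[
 \mathcal E_\lambda(u,v)=\{x\in M:d(x,u)+d(x,v)\le\lambda d(u,v)\}.
\]
Note that $\mathcal E_2(u,v)\subset B(u,2d(u,v))$. The test function in the next proof is that of Ivakhno, Kadets and Werner \cite{IKW}.

\begin{lemma}\label{lem:ellipse}
If $\lip f\le1$ and $f$ vanishes on $\mathcal E_\lambda(u,v)$, then
\[
 \norm{\Delta Lf(u,v)}\le\frac{\lambda}{\lambda-1}\,\eta\,d(u,v).
\]
\end{lemma}

\begin{proof}
Put $a=d(\cdot,u)$, $b=d(\cdot,v)$, $s=a+b$ and $h=d(u,v)\,a/s$. Since
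\[
 |a(x)b(y)-a(y)b(x)|\le d(x,y)\min\{s(x),s(y)\},
\]
we have $|\Delta h(x,y)|\le d(x,y)d(u,v)/\max\{s(x),s(y)\}$. This is at most $d(x,y)$, and at most $d(x,y)/\lambda$ unless both points lie in the ellipse. Hence $|\Delta h|+(1-1/\lambda)\norm{\Delta f}\le d$. Apply Lemma~\ref{lem:compare} at $(u,v)$, where $\Delta h=d$.
\end{proof}

\section{Families with small limits}\label{sec:small}

In this section and the next, $Z=\KK$ and $0<\eta\le1$.

\begin{lemma}\label{lem:discount}
Let $\sigma$ be symmetric with $0\le\sigma\le d$, let $0<t<1$, and put $\rho=\widehat{d-t\sigma}$. If $|\Delta f|\le\sigma$, then
$t|\Delta Lf|\le(1+\eta)d-\rho$.
\end{lemma}

\begin{proof}
Fix $x$. The function $h=\rho(x,\cdot)$ satisfies $|\Delta h|+t|\Delta f|\le d$. Apply Lemma~\ref{lem:compare} at $(x,y)$.
\end{proof}

The next lemma is the main tool. It shows that a slope bound $\kappa$ much larger than $\eta$ improves by a definite amount for families that vanish on certain finitely many balls.

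\begin{lemma}\label{lem:gain}
Let $e:M\to[0,\infty)$ be $1$-Lipschitz, let $D=d(p,q)>0$, and let $1024\eta\le\kappa\le3$. There is a finite set $V\subset B(p,2D)$ with the following property. Suppose that $f$ is a null family such that
\begin{itemize}
\item $\lip f\le1$ and $|f|\le e$,
\item $f$ vanishes on $B(x,e(x)/4)$ for every $x\in V$, and
\item $|\Delta Lf|\le\kappa d$ on $V\times V$.
\end{itemize}
Then $|\Delta Lf(p,q)|\le\kappa(1-\kappa/512)D$.
\end{lemma}

\begin{proof}
Put $\sigma(x,y)=\min\{d(x,y),e(x)+e(y)\}$ and $t=1/128$. Let
\[
 \rho=\widehat{d-t\sigma},\qquad\rho'=\widehat{d-t\sigma/2}.
\]
Averaging the costs of a chain shows that $\rho'\ge(d+\rho)/2$.

Let $\beta>0$ be small in terms of $\kappa$ and $D$. Choose a chain from $p$ to $q$ whose length $\ell$ and $\sigma$-cost $s$ satisfy
\begin{equation}\label{eq:optimal}
 \ell-ts\le\rho(p,q)+\beta .
\end{equation}
Let $n$ be its number of steps and put $\beta'=\beta/n$.

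We insert two points in each step. Name its endpoints $x,y$ so that $e(x)\ge e(y)$, and put $r=\sigma(x,y)/16$. If $r=0$, let $u=v=x$. Otherwise $y\notin B(x,r)$, and we choose $u\in B(x,r)$ and $v\notin B(x,r)$ that minimize
\[
 J(u,v)=\rho'(x,u)+d(u,v)+\rho'(v,y)
\]
among such pairs, up to an error $\beta'$. Since $J(x,y)=d(x,y)$ and $\rho'\ge(d+\rho)/2$, in both cases
\[
 d(x,u)+d(u,v)+d(v,y)\le2d(x,y)-\rho(x,y)+2\beta' .
\]
Summing over the steps and using \eqref{eq:optimal} gives
\begin{equation}\label{eq:refined}
 \sum\big(d(x,u)+d(u,v)+d(v,y)\big)\le2\ell-\rho(p,q)+2\beta\le D+2ts+4\beta .
\end{equation}
Let $V$ consist of all the points $x,u,v,y$. Since $s\le\ell\le(D+\beta)/(1-t)$, the right side of \eqref{eq:refined} is at most $2D$. So $V\subset B(p,2D)$.

Now let $f$ be as in the statement, so that $|\Delta f|\le\sigma$. Lemma~\ref{lem:discount}, together with \eqref{eq:optimal} and $\ell\ge D$, gives
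\[
 |\Delta Lf(p,q)|\le s+128\eta D+128\beta .
\]
If $s\le\kappa D/4$, this is at most $\kappa D/2$ and we are done. Assume from now on that $s>\kappa D/4$.

Consider a step with $r>0$. As $2r\le e(x)/4$, the family $f$ vanishes on $B(x,2r)$. By Lemma~\ref{lem:ellipse},
\begin{equation}\label{eq:xu}
 |\Delta Lf(x,u)|\le2\eta\,d(x,u).
\end{equation}
We claim that also
\begin{equation}\label{eq:uv}
 |\Delta Lf(u,v)|\le512\eta\,d(u,v)+1024\beta' .
\end{equation}
Since $f$ is null, there is $I_0\in\mathcal U$ such that the pseudometric $\sigma_0=\sup_{i\in I_0}|\Delta f_i|$ satisfies $\sigma_0\le\sigma$ and $\sigma_0(u,v)\le\beta'$. Any chain from $u$ to $v$ has a step $(z,z')$ with $z\in B(x,r)$ and $z'\notin B(x,r)$. By the triangle inequality, $\sigma_0(z,z')$ is at most $\beta'$ plus the sum of $\sigma$ over the other steps. Hence the $(d-t\sigma_0/4)$-cost of the chain is at least
\[
 \rho'(u,z)+d(z,z')+\rho'(z',v)-\beta'
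 \ge J(z,z')-\rho'(x,u)-\rho'(v,y)-\beta'
 \ge d(u,v)-2\beta' .
\]
Lemma~\ref{lem:discount}, applied with $\sigma_0$ and $t/4$, now gives \eqref{eq:uv}.

We have $512\eta\le\kappa/2$ and $d(x,u)+d(u,v)\ge r$. So \eqref{eq:xu}, \eqref{eq:uv} and the bound $|\Delta Lf(v,y)|\le\kappa d(v,y)$ yield
\[
 |\Delta Lf(x,y)|\le\kappa\big(d(x,u)+d(u,v)+d(v,y)\big)-\kappa\sigma(x,y)/32+1024\beta' .
\]
This also holds when $r=0$. Summing and using \eqref{eq:refined}, we obtain
\[
 |\Delta Lf(p,q)|\le\kappa(D-s/64)+1036\beta\le\kappa(1-\kappa/256)D+1036\beta ,
\]
which suffices for small $\beta$.
\end{proof}

The first application reduces matters to uniformly small functions.

\begin{proposition}\label{prop:far}
If $f$ is a real null family with $\lip f\le1$, then $\lip{Lf-L(T_\ep f)}\le2048\eta$ for every $\ep>0$.
\end{proposition}

\begin{proof}
Put $r=\ep/2$. Let $\mathcal A$ be the set of real families $g$ with $\lip g\le1$ such that
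\[
 |g|\le\tfrac12\big(d(\cdot,F)-r\big)_+\qquad\text{for each nonempty finite }F\subset M .
\]
These families are null. Since $|f|\le r$ on each finite set, we have $(f-T_\ep f)/2\in\mathcal A$. It therefore suffices to show that $\kappa=\sup_{g\in\mathcal A}\lip{Lg}$ is at most $1024\eta$.

Suppose not, and note that $\kappa\le2$. Choose $g\in\mathcal A$ and $p,q$ with $D=d(p,q)>0$ and
\[
 |\Delta Lg(p,q)|>\kappa(1-\kappa/1024)D .
\]
Start with $F_1=\{p\}$. Given $F_n$, put $e_n=(d(\cdot,F_n)-r)_+$, let $V_n$ be the set given by Lemma~\ref{lem:gain} for $e_n$, and put $F_{n+1}=F_n\cup V_n$. Define
\[
 A_n=\bigcup_{x\in V_n}B(x,e_n(x)/4),\qquad g^n=T_{d(\cdot,A_n)}\,g .
\]
Then $g^n\in\mathcal A$ and $g^n$ vanishes on $A_n$. Lemma~\ref{lem:gain} applies to $g^n$ and gives
\begin{equation}\label{eq:each}
 |\Delta L(g-g^n)(p,q)|\ge\kappa^2D/1024\qquad\text{for all }n .
\end{equation}

At a point $z$ where $g$ and $g^n$ differ, we have $d(z,A_n)<|g(z)|\le d(z,V_n)/2$. Thus $g-g^n$ vanishes outside
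\[
 W_n=\{z:d(z,x)<e_n(x)/2\text{ for some }x\in V_n\}.
\]
Suppose that $z\in W_n\cap W_m$ with $n<m$, with witnesses $x\in V_n$ and $x'\in V_m$. Then
\[
 e_m(x')+r=d(x',F_m)\le d(x',x)<\tfrac12\big(e_n(x)+e_m(x')\big),
\]
so $0<e_m(x')<e_n(x)-2r$. Since $e_n\le2D$ on $V_n$, each point belongs to at most $N=1+D/r$ of the sets $W_n$.

Consequently, every finite sum $\sum a_n(g-g^n)$ with $|a_n|=1$ has Lipschitz constant at most $4N$. It follows that $\sum_n|\Delta L(g-g^n)(p,q)|\le8ND$, which contradicts \eqref{eq:each}.
\end{proof}

The second application concerns families that live in a thin layer around a set and vanish on that set.

\begin{proposition}\label{prop:layer}
Let $K\subset M$ be closed and nonempty. Let $\omega_r(x,y)$ be the supremum of $|\Delta Lf(x,y)|$ over the null families with $\lip f\le1$ that vanish on $K$ and outside $[K]_r$. Then $\omega=\lim_{r\downarrow0}\omega_r$ satisfies $\omega\le1024\eta\,d$.
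\end{proposition}

\begin{proof}
Suppose that $\kappa_0=\sup\omega/d$ exceeds $1024\eta$. As $\kappa_0\le2$, we can choose $\kappa\in(\kappa_0,3]$ and $p\neq q$ with
\[
 \omega(p,q)>\kappa(1-\kappa/512)d(p,q).
\]
Let $V$ be given by Lemma~\ref{lem:gain} for $e=d(\cdot,K)$. For small $r$ we have $\omega_r\le\kappa d$ on $V\times V$, and each ball $B(x,e(x)/4)$ with $x\in V$ is either a single point of $K$ or disjoint from $[K]_r$. The lemma then gives $\omega_r(p,q)\le\kappa(1-\kappa/512)d(p,q)$, a contradiction.
\end{proof}

Finally, we treat functions of a single coordinate, by adapting the classical argument for $L_\infty$. Here $|\cdot|$ also denotes Lebesgue measure.

\begin{proposition}\label{prop:line}
Let $h:M\to\RR$ be Lipschitz, with $|\Delta h|\le d$ on all pairs at distance less than $\delta_0$. Let $\varphi_i:\RR\to\RR$ be $1$-Lipschitz with $\lim_{\mathcal U}\norm{\varphi_i}_\infty=0$, and put $G=L(\varphi\circ h)$. If $d(x,y)<\delta_0$, then
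\[
 |\Delta G(x,y)|\le(1+\eta)^2d(x,y)-|\Delta h(x,y)| .
\]
\end{proposition}

\begin{proof}
Let $J$ be the interval with endpoints $h(x)$ and $h(y)$, so $|J|<\delta_0$. Put $w(s)=|J\cap(-\infty,s]|$. Fix $\zeta\in B_Y$ and a scalar $a$ with $|a|=1$.

The derivatives $\varphi_i'$ tend weakly to $0$ in $L_2(J)$ along $\mathcal U$. By Mazur's theorem there are convex combinations $\psi_n$ of the $\varphi_i$ with
\[
 \norm{\psi_n}_\infty\le1/n,\qquad|\zeta(\psi_n\circ h)-\zeta(G)|\le1/n,\qquad\int_J|\psi_n'|\le4^{-n}.
\]
The set $N_k=\{s\in J:|\psi_n'(s)|>2^{-n}\text{ for some }n\ge k\}$ has measure at most $2^{1-k}$. Put $w_k(s)=|(J\setminus N_k)\cap(-\infty,s]|$.

For $n\ge k$, the function $aw_k+\psi_n$ is $(1+2^{-n})$-Lipschitz, and for large $n$ its range has diameter less than $\delta_0$. Treating pairs at distance less than $\delta_0$ and at least $\delta_0$ separately, we get $\lip{(aw_k+\psi_n)\circ h}\le1+2^{-n}$ for large $n$.

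Let $G'$ be a $\sigma(X,Y)$-cluster point of $(\psi_n\circ h)$. Then $\zeta(G')=\zeta(G)$, and $\lip{aw_k\circ h+G'}\le1+\eta$ for all $k$. Since $w_k\to w$ pointwise, $\lip{aw\circ h+G'}\le1+\eta$. Hence $|\zeta(aw\circ h+G)|\le1+\eta$.

As $\zeta\in B_Y$ was arbitrary, $\lip{aw\circ h+G}\le(1+\eta)^2$. Evaluate at $(x,y)$ with a suitable $a$.
\end{proof}

\section{Proof of stability}\label{sec:stable}

\begin{proposition}\label{prop:null}
Every real null family $f$ with $\lip f\le1$ satisfies $\lip{Lf}\le8000\eta$.
\end{proposition}

\begin{proof}
Fix $p\ne q$ and rescale the metric so that $d(p,q)=1$. Fix a scalar $a$ with $|a|=1$ and put $\Lambda(f)=\re\big(a\,\Delta Lf(p,q)\big)$. Let $\mathcal S_r$ be the set of real null families with $\lip f\le1$ and $|f|\le r$. By Proposition~\ref{prop:far}, it is enough to prove
\begin{equation}\label{eq:goal}
 \lim_{r\downarrow0}\ \sup_{f\in\mathcal S_r}\Lambda(f)\le5900\eta .
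\end{equation}

\emph{Step 1: a coordinate and good chains.}
For $\delta>0$, let $c_\delta$ equal $d/2$ on pairs at distance less than $\delta$, and $d$ on all other pairs. Put $\rho_\delta=\widehat{c_\delta}$. Choose $\delta_0$ with $\rho_{\delta_0}(p,q)\ge\sup_\delta\rho_\delta(p,q)-\eta$, and set
\[
 h=2\rho_{\delta_0}(p,\cdot).
\]
Then $|\Delta h|\le2c_{\delta_0}\le2c_\delta$ for $\delta\le\delta_0$. In particular $h$ is $2$-Lipschitz, and $|\Delta h|\le d$ on pairs at distance less than $\delta_0$.

For $\delta\le\delta_0$, choose a chain $\gamma_\delta$ from $p$ to $q$ with $c_\delta$-cost at most $\rho_\delta(p,q)+\eta$. Its length is at most $4$. Define the \emph{defect} of a step $(x,y)$ by
\[
 b=2c_\delta(x,y)-\Delta h(x,y).
\]
Then $b\ge0$ and $b\ge d(x,y)-\Delta h(x,y)$, and the defects add up to at most $4\eta$. Call a step \emph{short} if its length is less than $\delta$, and \emph{long} otherwise.

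Let $f\in\mathcal S_r$ with $r\le\eta\delta_0$. Then $|\Delta h|+|\Delta f|\le2(1+\eta)d$ on $M\times M$. On a long step $\Delta h=2d-b$, so Lemma~\ref{lem:compare} gives $|\Delta Lf|\le6\eta d+b$ there. Hence
\begin{equation}\label{eq:long}
 \sum_{\text{long steps}}|\Delta Lf|\le28\eta .
\end{equation}

Call a step \emph{bad} if it belongs to a block of consecutive steps whose total defect exceeds half its length, and \emph{good} otherwise. A minimal cover of the bad steps by such blocks covers no step more than twice. So the bad steps have total length at most $16\eta$.

Let $P_\delta$ be the set of initial points of the short good steps. The block between two points of $P_\delta$ begins with a good step. Therefore
\begin{equation}\label{eq:bilip}
 |\Delta h|\ge d/2\qquad\text{on }P_\delta\times P_\delta .
\end{equation}
If $f$ also vanishes on $[P_\delta]_{2\delta}$, then Lemma~\ref{lem:ellipse} gives $|\Delta Lf|\le2\eta d$ on short good steps. On bad steps we use $|\Delta Lf|\le2d$. Together with \eqref{eq:long}, this gives
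\begin{equation}\label{eq:off}
 \Lambda(f)\le8\eta+32\eta+28\eta=68\eta .
\end{equation}

\emph{Step 2: a compact set that carries $\Lambda$.}
For a bounded Lipschitz function $u\ge0$, define
\[
 \nu(u)=\lim_{r\downarrow0}\ \sup_{f\in\mathcal S_r}\Lambda(uf).
\]
Since $\lip{uf}\le\norm u_\infty+r\lip u$, we have $0\le\nu(u)\le2\norm u_\infty$. Clearly $\nu$ is subadditive and positively homogeneous.

It is also superadditive. Indeed, let $f^1,f^2\in\mathcal S_r$ and $\ep>0$. The family $f=(u_1f^1+u_2f^2)/(u_1+u_2+\ep)$ lies in $(1+Mr)\mathcal S_r$, where $M$ here denotes a constant depending only on $u_1,u_2,\ep$. Hence $\nu(u_1)+\nu(u_2)\le\nu(u_1+u_2+\ep)\le\nu(u_1+u_2)+2\ep$.

So $\nu$ extends to a positive linear functional on the bounded real Lipschitz functions. By the Hahn--Banach theorem, it is given by a finite, positive, finitely additive measure $m$ defined on all subsets of the metric space. Applying \eqref{eq:off} with a cutoff $u$ that is $0$ on $[P_\delta]_{2\delta}$ and $1$ outside $[P_\delta]_{3\delta}$, we get
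\[
 m\big(M\setminus[P_\delta]_{3\delta}\big)\le68\eta .
\]

Put $\ep_n=3\delta_0/n$. Choose finite sets $F_n$ such that $m([F_n]_{\ep_n})\ge m([F]_{\ep_n})-2^{-n}\eta$ for every finite $F$. Taking $F=F_n\cup P_{\delta_0/k}$ shows that
\[
 m\big([P_{\delta_0/k}]_{\ep_k}\setminus[F_n]_{\ep_n}\big)\le2^{-n}\eta\qquad(k\ge n).
\]
Hence the sets $C_k=[P_{\delta_0/k}]_{\ep_k}\cap\bigcap_{n\le k}[F_n]_{\ep_n}$ satisfy $m(M\setminus C_k)\le69\eta$. If some $C_k$ is empty, then $\nu(1)\le69\eta$ and \eqref{eq:goal} holds. So assume that none is.

Fix a free ultrafilter $\mathcal V$ on $\mathbb N$. Every sequence of points $x_k\in C_k$ is totally bounded, so it converges along $\mathcal V$. Let $K$ be the closure of the set of these limits. It lies in $\bigcap_n[F_n]_{\ep_n}$, so it is compact. By \eqref{eq:bilip},
\begin{equation}\label{eq:K1}
 |\Delta h|\ge d/2\qquad\text{on }K\times K .
\end{equation}
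For each $r'>0$ we have $C_k\subset[K]_{r'}$ for some $k$, since otherwise points $x_k\in C_k\setminus[K]_{r'}$ would converge to a point outside $K$. Thus
\begin{equation}\label{eq:K2}
 m\big(M\setminus[K]_{r'}\big)\le69\eta\qquad(r'>0).
\end{equation}

\emph{Step 3: the decomposition.}
By Proposition~\ref{prop:layer}, there is $r'>0$ with $\omega_{2r'}(p,q)\le1025\eta$. Fix a Lipschitz function $u:M\to[0,1]$ that is $0$ on $[K]_{r'}$ and $1$ outside $[K]_{2r'}$.

Let $f\in\mathcal S_r$ with $r\le\eta\delta_0$. By \eqref{eq:K1}, there are $2$-Lipschitz functions $\varphi_i:\RR\to\RR$ with $\varphi_i\circ h=f_i$ on $K$ and $\norm{\varphi_i}_\infty=\sup_K|f_i|$. As $K$ is compact and $f$ is null, $\lim_{\mathcal U}\norm{\varphi_i}_\infty=0$. Put $g=\varphi\circ h$. Then $g\in4\mathcal S_r$ and $f-g\in5\mathcal S_r$, and we write
\[
 f=g+u(f-g)+(1-u)(f-g).
\]

We estimate $\Lambda(g)$ along $\gamma_{\delta_0}$. By \eqref{eq:long}, the long steps contribute at most $112\eta$. On a short step, Proposition~\ref{prop:line} gives $|\Delta Lg|\le2(3\eta d+b)$, so the short steps contribute at most $32\eta$.

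For the other two terms, \eqref{eq:K2} and the choice of $r'$ give
\[
 \Lambda(u(f-g))\le5\cdot69\eta+o(1),\qquad
 \Lambda((1-u)(f-g))\le5\cdot1025\eta+o(1)
\]
as $r\downarrow0$, uniformly in $f\in\mathcal S_r$. The three bounds add up to $5614\eta+o(1)$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The statement is trivial for $\eta>1$. A $0$-predual is an $\eta$-predual for all $\eta>0$, so we may assume $0<\eta\le1$. Put $\kappa=16000\eta$. Taking real and imaginary parts in Proposition~\ref{prop:null}, we get $\lip{Lf}\le\kappa$ for every null family with $\lip f\le1$ and every ultrafilter. Applied to $Y=T^*(W)$, this proves the second assertion.

For the first, let $\Phi\in B_{X^{**}}$. By Goldstine's theorem, $\Phi$ is the weak$^*$ limit of a family $f$ with $\lip f\le1$, which we normalize to vanish at a fixed point. Then $\Phi(\zeta)=\zeta(Lf)$ for $\zeta\in Y$.

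If $\Phi$ annihilates $\F(M)$, then $f$ is null, so $|\Phi|\le\kappa$ on $B_Y$. If $\Phi$ annihilates $Y$, let $g$ be the pointwise limit of $f$. Then $f-g$ is null and $L(f-g)=-g$, so $\lip g\le2\kappa$. Since $\Phi$ agrees with $g$ on $\F(M)$, we get $|\Phi|\le2\kappa$ on $B_{\F(M)}$. The Hahn--Banach theorem now gives $\Theta(Y,\F(M))\le2\kappa$.
\end{proof}

\begin{remark}\label{rem:optimal}
The estimate has a converse. If $Y$ is an $\eta$-predual for some $\eta$, and $\theta=\Theta(Y,\F(M))<1$, then $\sup_{\zeta\in B_Y}|\zeta(f)|\ge\frac{1-\theta}{1+\theta}\lip f$. So $Y$ is a $\frac{2\theta}{1-\theta}$-predual.

Arbitrarily small positive gaps occur whenever $M$ is infinite. Indeed, $\F(M)$ is then nonreflexive \cite{CDW}. Take $\zeta_0\in X^*\setminus\F(M)$, $f_0\in X\setminus\{0\}$, and $Y=\{\mu+\ep\mu(f_0)\zeta_0:\mu\in\F(M)\}$ for small $\ep>0$. Thus $C\eta$ cannot be replaced by $o(\eta)$ for any infinite $M$. We have not tried to optimize $C$.
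\end{remark}

\begin{corollary}\label{cor:iso}
Let $T$ be as in Theorem~\ref{thm:stable}. Suppose that $P$ is a projection of $\F(M)^{**}$ onto $\F(M)$ and that $\ep=C(1+\norm P)\eta<1$. Then there is an isomorphism $S:W\to\F(M)$ with $\norm{T-S^*}\le\ep$.
\end{corollary}

\begin{proof}
Put $Y=T^*(W)$. By Theorem~\ref{thm:stable}, $\norm{P\zeta-\zeta}\le\ep\norm\zeta$ on $Y$, and every point of $B_{\F(M)}$ is within distance $\ep$ of $P(Y)$. So $P$ maps $Y$ isomorphically onto $\F(M)$. Take $S=PT^*|_W$.
\end{proof}

Such a projection exists, for example, when $M$ is a finite-dimensional normed space \cite{CKK}.

\begin{remark}\label{rem:nolinear}
Without the projection, the corollary fails. Work with real scalars. Let $A$ be the kernel of a quotient map $Q:\ell_1\to L_1$, as in \cite{Lindenstrauss}, and let $j:A^{**}\to A^{**}/A$ be the quotient map. Since $A^\perp\cong L_\infty$ is complemented in $\ell_\infty$, the inclusion $A\to A^{**}$ extends to an operator $U:\ell_1\to A^{**}$. Define $\Omega:L_1\to A^{**}/A$ by $\Omega Q=jU$. There is no operator $H:L_1\to A^{**}$ with $jH=\Omega$. Otherwise $U-HQ$ would project $\ell_1$ onto $A$, and $L_1$ would embed in $\ell_1$.

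Let $M=A\oplus L_1$. Since $M$ is separable, it is complemented in $\F(M)$ \cite{GK}, so we may write $\F(M)=A\oplus L_1\oplus R$. Put
\[
 Y_\ep=\{(a,c,r)\in A^{**}\oplus L_1\oplus R:ja=\ep\Omega c\}.
\]
Its gap to $\F(M)$ is $O(\ep)$. It contains $A\oplus R$ with quotient $L_1$, so every functional on it comes from $\Lip_0(M)$. Hence $Y_\ep$ is an $O(\ep)$-predual.

Suppose that an operator $\F(M)\to Y_\ep$ were within a small fixed distance of the inclusion of $\F(M)$ in its bidual. On $L_1$ it would have the form $c\mapsto(Hc,Vc,\cdot)$ with $V$ invertible. Then $j(\ep^{-1}HV^{-1})=\Omega$, which is impossible.
\end{remark}

\section{Proof for vector-valued functions}\label{sec:vector}

Now $X=\Lip_0(M,Z)$ with $Z\ne\{0\}$, and $Y$ is a concrete predual of $X$, so $\eta=0$. Fix $p\ne q$, and put $D=d(p,q)$ and $S=S(p,q)$.

\begin{proposition}\label{prop:pair}
If no point separates $p$ and $q$, then
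\[
 E_{pq}=\{e\in Z^*:\ [f\mapsto e(\Delta f(p,q))]\in Y\}
\]
is a concrete predual of $Z$.
\end{proposition}

\begin{proof}
The map $f\mapsto\Delta f(p,q)/D$ sends $B_X$ onto $B_Z$. By Fact~\ref{fact}(ii), it suffices to show that $\Delta Lf(p,q)=0$ for every family with $\lip f\le1$ and $f(p)=f(q)=0$.

Let $0<r<D/4$ and $\theta_p=\min\{1,(2-d(\cdot,p)/r)_+\}$. The family $\theta_pf$ is $3$-Lipschitz, is bounded by $2r$, and vanishes outside $B(p,2r)$. Hence $h=(d(\cdot,p)-4r)_+$ satisfies $|\Delta h|+\frac13\norm{\Delta(\theta_pf)}\le d$. Lemma~\ref{lem:compare} gives $\norm{\Delta L(\theta_pf)(p,q)}\le12r$, and the same holds for $\theta_q$. Since $r$ is arbitrary, it remains to prove that $\Delta Lg(p,q)=0$ for $g=(1-\theta_p-\theta_q)f$. This family vanishes on $O=B(p,r)\cup B(q,r)$.

For a chain $\gamma$ from $p$ to $q$, let $U(\gamma,\lambda)$ be the union of the ellipses $\mathcal E_\lambda$ of its steps. We claim that there are chains $\gamma_1,\dots,\gamma_n$ and $\lambda>1$ with
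\begin{equation}\label{eq:cover}
 \bigcap_{j=1}^nU(\gamma_j,\lambda)\subset O .
\end{equation}
If not, some ultrafilter $\mathcal V$ on $M$ contains all the sets $U(\gamma,\lambda)\setminus O$. These are bounded, so $\varrho(u)=\lim_{x\to\mathcal V}d(u,x)$ is finite. We have $d(u,v)\le\varrho(u)+\varrho(v)$, and every chain from $p$ to $q$ has a step on which equality holds.

Let $A$ consist of $p$ and the points that can be reached from $p$ by a chain with strict inequality on every step. Put $B=M\setminus A$. Then $q\in B$, and $d(a,b)=\varrho(a)+\varrho(b)$ for $a\in A$ and $b\in B$. If $B\in\mathcal V$, then
\[
 \varrho(p)=\lim_{x\to\mathcal V}d(p,x)=\varrho(p)+\lim_{x\to\mathcal V}\varrho(x),
\]
so $\lim_{\mathcal V}\varrho=0$. If $A\in\mathcal V$, the same follows by using $q$. Thus $\mathcal V$ is Cauchy. Its limit $z$ is different from $p$ and $q$ and satisfies $\varrho=d(\cdot,z)$. So $z$ separates $p$ and $q$. This contradiction proves the claim.

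Choose $1<\lambda'<\lambda$ and Lipschitz functions $\psi_j:M\to[0,1]$ that are $0$ on $U(\gamma_j,\lambda')$ and $1$ outside $U(\gamma_j,\lambda)$. Each $1-\psi_j$ has bounded support, so
\[
 g^j=\psi_j\prod_{k<j}(1-\psi_k)\,g
\]
has uniformly bounded Lipschitz constants. By \eqref{eq:cover}, $g=\sum_jg^j$. Applying Lemma~\ref{lem:ellipse} to each step of $\gamma_j$ gives $\Delta Lg^j(p,q)=0$, as required.
\end{proof}

The next two lemmas extend \cite[Lemmas~4.1 and~4.2]{ACV} to arbitrary complete spaces and to vector values. Put
\[
 \pi(x)=\tfrac12\big(d(x,p)-d(x,q)+D\big).
\]
This is a $1$-Lipschitz map from $M$ to $[0,D]$. A \emph{gap} of $S$ is a pair $a,b\in S$ with $\pi(a)<\pi(b)$ such that no value of $\pi|_S$ lies strictly in between.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item[(i)] If $z\in S$ and $\pi(x)<\pi(z)<\pi(y)$, then $d(x,y)=d(x,z)+d(z,y)$.
\item[(ii)] $\pi$ maps $S$ isometrically onto a compact set $\Sigma\subset[0,D]$ containing $0$ and $D$.
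\item[(iii)] No point separates the two points of a gap.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $z\in S$ satisfies $d(p,z)=\pi(z)$ and $d(z,q)=D-\pi(z)$. Let $z$ separate $p$ and $q$, with partition $A,B$. For $x\in A$ we have $d(x,q)=d(x,z)+d(z,q)$, whence $\pi(x)\le\pi(z)$. If moreover $x\in S$, the same identity gives $d(x,z)=\pi(z)-\pi(x)$. Symmetric statements hold on $B$. This proves (i) and shows that $\pi|_S$ is an isometry.

To see that $S$ is closed, let $z_n\in S$ converge to $z\notin\{p,q\}$. We may assume that $\pi(z_n)$ is strictly monotone, say increasing. By (i), the partition into $A=\{\pi<\pi(z)\}$ and its complement satisfies \eqref{eq:separate} in the limit. So $z\in S$. As $M$ is complete, (ii) follows.

Finally, let $z$ separate a gap $(a,b)$, with $a\in A$ and $b\in B$. Then $d(a,b)=d(a,z)+d(z,b)$, which gives $d(p,z)=d(p,a)+d(a,z)$ and $\pi(a)<\pi(z)<\pi(b)$. If $p\in B$, then $d(p,a)=d(p,z)+d(z,a)$, which is impossible. So $p\in A$, and likewise $q\in B$. Thus $z\in S$, contrary to the definition of a gap.
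\end{proof}

Let $(a_n,b_n)$ be the gaps of $S$, and put $\ell=|\Sigma|=\mathcal H^1(S)$.

\begin{lemma}\label{lem:proj}
There is a linear map $R:X\to\Lip_0([0,\ell],Z)$ with $R(B_X)$ equal to the unit ball, such that
\begin{equation}\label{eq:split}
 \Delta f(p,q)=\Delta Rf(0,\ell)+\sum_n\Delta f(a_n,b_n)\qquad(f\in X).
\end{equation}
The unit ball of $\ker R$ is weak$^*$ closed for every concrete predual of $X$, and $X$ is isometric to $\Lip_0([0,\ell],Z)\oplus_\infty\ker R$.
\end{lemma}

\begin{proof}
Put $w(x)=|\Sigma\cap[0,\pi(x)]|$. Then $w$ is $1$-Lipschitz and maps $S$ onto $[0,\ell]$. For $x\in S$, define
\[
 Rf(w(x))=\Delta f(p,x)-\sum_{\pi(b_n)\le\pi(x)}\Delta f(a_n,b_n).
\]
Between two points $x,y\in S$, the right side changes by at most $\lip f\,|w(x)-w(y)|$. To see this, remove finitely many gaps, estimate on the remaining intervals, and pass to the limit. So $R$ is well defined, $\norm R\le1$, and \eqref{eq:split} holds. Also $R(\varphi\circ w)=\varphi$. Hence $R$ maps ball onto ball, and $Pf=(Rf)\circ w$ is a projection with kernel $\ker R$ and range isometric to $\Lip_0([0,\ell],Z)$.

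We claim that $k=Pf+g-Pg$ lies in $B_X$ whenever $f,g\in B_X$. Let $\pi(x)\le\pi(y)$. If $\Sigma$ misses the open interval $(\pi(x),\pi(y))$, then $w(x)=w(y)$ and $\Delta k(x,y)=\Delta g(x,y)$. Otherwise take $a,b\in S$ with $\pi(x)<\pi(a)\le\pi(b)<\pi(y)$. By Lemma~\ref{lem:cut}(i),
\[
 d(x,y)=d(x,a)+d(a,b)+d(b,y).
\]
The increment of $g-Pg$ from $a$ to $b$ is the sum of the increments of $g$ over the gaps in between. That of $Pf$ has norm at most $w(b)-w(a)$. So $\norm{\Delta k(a,b)}\le d(a,b)$, and therefore
\[
 \norm{\Delta k(x,y)}\le d(x,y)+2\big(w(a)-w(x)\big)+2\big(w(y)-w(b)\big).
\]
The last two terms become arbitrarily small when $\pi(a)$ and $\pi(b)$ approach the infimum and supremum of $\Sigma\cap(\pi(x),\pi(y))$. This proves the claim.

It follows that $\lip f=\max\{\lip{Pf},\lip{f-Pf}\}$. Finally, $B_{\ker R}=\bigcap_{f\in B_X}(Pf+B_X)$ is an intersection of balls.
\end{proof}

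\begin{proof}[Proof of Theorem~\ref{thm:vector}]
If $E'$ is a concrete predual of $Z$, it can be recovered from $\F(M)\pt E'$ by restricting functionals to $\{hz:z\in Z\}$, where $h$ is a fixed nonconstant scalar Lipschitz function. So $E'\mapsto\F(M)\pt E'$ is injective.

For (a) and (b), put $Z=E^*$. Suppose that $\F(M)\pt E$ is strongly unique. By injectivity, so is $E$. In case (b), choose $p,q$ with $\ell>0$. The weak$^*$ closed subspace $\ker R$ has a concrete predual. Its $\ell_1$-sums with distinct concrete preduals of $\Lip_0([0,\ell],Z)$ are distinct concrete preduals of $X$. After rescaling, this shows that $L_1([0,1],E)$ is strongly unique.

Conversely, assume that $E$ is strongly unique in case (a), and that $L_1([0,1],E)$ is in case (b). In the latter case $E$ is strongly unique too, by injectivity for $M=[0,1]$. Let $Y$ be a concrete predual of $X$, let $p\neq q$, and let $e\in E$.

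By Lemma~\ref{lem:cut}(iii) and Proposition~\ref{prop:pair}, each functional $f\mapsto e(\Delta f(a_n,b_n))$ belongs to $Y$. Their norms are summable. The functional $f\mapsto e(\Delta Rf(0,\ell))$ is zero if $\ell=0$. If $\ell>0$, we are in case (b), and it belongs to $Y$ by Lemma~\ref{lem:proj} and Fact~\ref{fact}(ii). Now \eqref{eq:split} shows that $\F(M)\pt E\subset Y$, and Fact~\ref{fact}(i) gives equality.

For (c), let $Y$ be a concrete predual of $X$. By Proposition~\ref{prop:pair}, every $E_{pq}=E_{qp}$ is a concrete predual of $Z$. Take distinct $p,q,r$ and a real Lipschitz function $h$ with $h(p)=h(r)=0$ and $h(q)=1$. For a bounded family $(z_i)$ in $Z$, put $G=L(hz_i)$. Then $\Delta G(p,r)=0$. Also $\Delta G(p,q)$ and $\Delta G(r,q)$ are the limits of $(z_i)$ in $\sigma(Z,E_{pq})$ and $\sigma(Z,E_{rq})$, respectively. These limits therefore coincide, so the two weak$^*$ topologies agree on $B_Z$ and $E_{pq}=E_{rq}$.

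It follows that all the spaces $E_{pq}$ equal a single $E'$. Then $\F(M)\pt E'\subset Y$, and again equality holds.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $E$ be the predual of a von Neumann algebra, or let $E$ be the closed span of the strongly exposed points of $B_E$ (as is the case if $E$ has the Radon--Nikod\'ym property). Then $\F(M_1)\pt\cdots\pt\F(M_n)\pt E$ is a strongly unique predual for all metric spaces $M_1,\dots,M_n$.
\end{corollary}

\begin{proof}
Write $L_1(E)=L_1([0,1],E)$, and let $\mathcal C$ be the class of spaces $E$ for which $L_1(E)$ is strongly unique. For $E\in\mathcal C$, both $E$ and $\F(M)\pt E$ are strongly unique, by Theorem~\ref{thm:vector}. The class is stable under $E\mapsto L_1(E)$, because $L_1(L_1(E))$ is isometric to $L_1(E)$. Since $L_1(\F(M)\pt E)=\F(M)\pt L_1(E)$, it is also stable under $E\mapsto\F(M)\pt E$. So it suffices to show that $E\in\mathcal C$.

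If $E$ is the predual of a von Neumann algebra, then so is $L_1(E)$, and Sakai's uniqueness theorem applies \cite{Sakai}.

In the other case, let $Y$ be a concrete predual of $\Lip_0([0,1],E^*)$, and let $e$ be strongly exposed by a unit vector $z\in E^*$ with $z(e)=1$. By \v Smulyan's lemma, $\norm{az+sv}\le1+o(s)$ as $s\downarrow0$, uniformly over $|a|=1$ and $v\in B_{E^*}$ with $v(e)=0$.

Put $Qf=f(\cdot)(e)$ and $h(t)=t$. If $f$ is a family in $B_{\ker Q}$, then $\lip{ahz+sf}\le1+o(s)$, and the same bound holds for $Lf$. Evaluating difference quotients at $e$ and letting $s\downarrow0$ gives $QLf=0$. By Fact~\ref{fact}(ii) and Theorem~\ref{thm:stable}, $Y$ contains $\F([0,1])\otimes e$. Hence $L_1(E)\subset Y$.
\end{proof}

\appendix
\section{A counterexample for Bochner spaces}

The example exploits the difference between convergence in measure and convergence almost everywhere. As in \cite{AV}, a renorming is used to force certain coordinates into every predual.

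\begin{theorem}\label{thm:example}
Over either scalar field, there is a strongly unique predual $E$, isomorphic to $c_0\oplus\ell_2(\mathfrak c)$, such that $L_1([0,1],E)$ is not a strongly unique predual.
\end{theorem}

\begin{proof}
Enumerate the dyadic subintervals of $[0,1]$ as $(I_n)$. Let $\Gamma$ be the collection of infinite sets $A\subset\mathbb N$ with $\sum_{n\in A}|I_n|<\infty$. Every infinite subset of $\mathbb N$ contains a member of $\Gamma$. Put
\[
 E=\KK\oplus c_0\oplus\ell_2(\Gamma),\qquad Z=E^*=\KK\oplus\ell_1\oplus\ell_2(\Gamma).
\]
For $z=(a,x,\xi)\in Z$ and $A\in\Gamma\cup\{\varnothing\}$, with the convention $\xi_\varnothing=0$, define
\[
 N_A(z)=|a|+\sum_{n\notin A}|x_n|+|\xi_A|,\qquad
 \norm z=\max\Big\{2\norm x_\infty,\ 2\norm\xi_2,\ \sup_AN_A(z)\Big\}.
\]
This is an equivalent weak$^*$ lower semicontinuous norm on $Z$. We give $E$ the corresponding predual norm, and write $e_n$ and $e_A$ for the unit vectors.

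\emph{$E$ is strongly unique.}
Let $Y$ be a concrete predual of $Z$. The norm equals $2|x_n|$ near $(0,e_n,0)$ and $2\norm\xi_2$ near $(0,0,e_A)$. By Fact~\ref{fact}(iii), $Y$ contains all coordinate functionals of $x$ and $\xi$.

Fix $A\in\Gamma$. Any $\sigma(Z,Y)$-cluster point of the sequence $(0,e_n,0)$, $n\in A$, is therefore of the form $(\lambda,0,0)$. For $n\in A$ and $|c|=1/2$ we have $\norm{(1,ce_n,e_A/2)}=3/2$. Passing to the cluster point gives
\[
 |1+c\lambda|+\tfrac12=N_A(1+c\lambda,0,e_A/2)\le\tfrac32
\]
for all such $c$, so $\lambda=0$.

Thus $(0,e_n,0)\to0$ in $\sigma(Z,Y)$ along every $A\in\Gamma$, and hence along $\mathbb N$. So the $\ell_\infty$-component of each element of $Y$ lies in $c_0$. That is, $Y\subset E$, and so $Y=E$.

\emph{$L_1([0,1],E)$ is not strongly unique.}
Since $Z$ has the Radon--Nikod\'ym property, the dual of $L_1([0,1],E)$ is $X=L_\infty([0,1],Z)$ \cite[Section~IV.1]{DU}. Put $u(s)=(\mathbf 1_{I_n}(s))_n\in\ell_\infty$, and define an automorphism of $X$ by
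\[
 U(a,x,\xi)=\Big(a+\sum_nu_nx_n,\ x,\ \xi\Big).
\]
Let $Y=U^*(L_1([0,1],E))$. Then the evaluation map $X\to Y^*$ is bijective. The space $Y$ consists of the functionals obtained by integrating against fields $(\alpha,\beta,\chi)$ with $(\alpha,\beta-\alpha u,\chi)\in L_1([0,1],E)$. It contains $(1,u,0)$, and $u(s)\notin c_0$ for every $s$. So $Y\ne L_1([0,1],E)$. It remains to prove that $Y$ is $1$-norming.

Let $f=(a,x,\xi)\in X$. Since $f$ is essentially separably valued, almost all the vectors $\xi(s)$ are supported in one countable subset of $\Gamma$. For $A$ outside that subset, $N_A(f)\le N_\varnothing(f)$ almost everywhere. Hence $\norm f$ is the supremum of the essential suprema of $2\norm x_\infty$, $2\norm\xi_2$ and the individual functions $N_A(f)$. The first two are attained as suprema over $B_Y$, because $Y$ contains $L_1([0,1],c_0\oplus\ell_2(\Gamma))$.

Now fix $A\in\Gamma\cup\{\varnothing\}$. Choose measurable unimodular functions $\alpha,\alpha',\alpha_n$ with $\alpha a=|a|$, $\alpha'\xi_A=|\xi_A|$ and $\alpha_nx_n=|x_n|$. For $k\in\mathbb N$, put $\zeta_k=(\alpha,\beta,\alpha'e_A)$, where $e_\varnothing=0$ and
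\[
 \beta_n=\begin{cases}0,&n\in A,\\ \alpha_n,&n\notin A,\ n\le k,\\ \alpha u_n,&n\notin A,\ n>k.\end{cases}
\]
Then $|\zeta_k(s)(z)|\le N_A(z)\le\norm z$ for all $z\in Z$. By the Borel--Cantelli lemma, almost every $s$ lies in only finitely many $I_n$ with $n\in A$. So $\beta(s)-\alpha(s)u(s)$ is finitely supported for almost every $s$. It follows that $\varphi\zeta_k\in B_Y$ for every $\varphi\in B_{L_1[0,1]}$.

Finally, $\zeta_k(s)(f(s))\to N_A(f(s))$ boundedly as $k\to\infty$. Hence $\sup_{\zeta\in B_Y}|\zeta(f)|$ is at least the essential supremum of $N_A(f)$. Thus $Y$ is $1$-norming, and it is a second concrete predual of $X$.
\end{proof}

The space $E$ above is nonseparable. We do not know whether a separable example exists.

\end{document}
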